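\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=90pt,right=90pt,bottom=100pt,top=100pt]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}
\DeclareMathOperator{\adm}{Adm}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GSp}{GSp}
\newcommand{\Adm}{\adm(\mu)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\chords}[1]{%
 \begin{tikzpicture}[baseline=-.5ex,scale=.65]
  \draw[gray] (0,0) circle (1);
  \draw[gray,dashed] (-1.3,0)--(1.3,0);
  \foreach \k in {1,...,4}{
   \coordinate (v\k) at ({90*\k-45}:1);
   \fill (v\k) circle (2pt);
   \node at ({90*\k-45}:1.4) {\scriptsize$\k$};}
  \foreach \s/\t in {#1}{\draw[thick] (v\s)--(v\t);}
 \end{tikzpicture}}

\newtheorem{theorem}{Theorem}[section]
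\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Chord diagrams and the $p$-rank strata of $\cA_I$]{Chord diagrams and the
$p$-rank strata of the Siegel moduli space with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}

\begin{abstract}
We give a short proof of Hamacher's theorem on the dimensions and the closures of the
$p$-rank strata in the Siegel moduli space with Iwahori level structure. Generization of
Kottwitz--Rapoport strata is described by a single move on symmetric chord diagrams, and
all parts of the theorem follow from the effect of this move on fixed points.
\end{abstract}

\maketitle

\section{Introduction}

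Let $p$ be a prime, $\FF$ an algebraic closure of $\FF_p$, and $g\geq 1$. We consider the
moduli space $\cA_g$ of principally polarized abelian varieties of dimension $g$ over
$\FF$, and its analogue $\cA_I$ with Iwahori level structure at $p$ (see subsection
\ref{ssKR}). For $0\leq d\leq g$, the loci where the $p$-rank equals $d$ are written
$\cA_g^{(d)}$ and $\cA_I^{(d)}$.

By a theorem of Koblitz \cite{Ko}, the stratum $\cA_g^{(d)}$ has pure codimension $g-d$
and its closure is $\bigcup_{d'\leq d}\cA_g^{(d')}$. Neither statement carries over to
$\cA_I$. There one uses the finer Kottwitz--Rapoport (KR) stratification. Its strata
$\cA_x$ are indexed by a finite set $\Adm$ of elements $x=t^\lambda w$ of the extended
affine Weyl group of $\GSp_{2g}$, where $w$ lies in the Weyl group $W\subset S_{2g}$.
Ng\^o and Genestier \cite{NG} expressed the $p$-rank on $\cA_x$ in terms of $w$. From
this G\"ortz and Yu \cite[\S 8]{GY} derived $\dim\cA_I^{(0)}=\lfloor g^2/2\rfloor$, and
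Hamacher obtained the following general result, which we reprove here.

\begin{theorem}[{\cite[Thm.~0.2]{Ha}}]\label{main}
Let $0\leq d\leq g$, and let $M^{(d)}$ be the set of those $x\in\Adm$ for which
$\cA_x\subset\cA_I^{(d)}$ and $\dim\cA_x=\dim\cA_I^{(d)}$.

\smallskip\noindent
\emph{(1)} $\codim\cA_I^{(d)}=\lceil\frac{g-d}{2}\rceil$, that is,
$\dim\cA_I^{(d)}=\lfloor\frac{g^2+d}{2}\rfloor$.

\smallskip\noindent
\emph{(2a)} For even $g-d$ one has
\[
 \overline{\cA_I^{(d)}}=\bigcup_{d'\leq d}\cA_I^{(d')}.
\]
\emph{(2b)} For odd $g-d\geq 3$ one has
\[
 \overline{\cA_I^{(d)}}=\bigcup_{d'\leq d}\cA_I^{(d')}\ \setminus
 \bigcup_{\substack{d''<d,\ 2\mid g-d''\\ x\in M^{(d'')}}}\cA_x .
\]
\emph{(2c)} In the remaining case,
\[
 \overline{\cA_I^{(g-1)}}=
 \bigcup_{\substack{x=t^\lambda w\in\Adm\\ w(\{1,\ldots,g\})\neq\{1,\ldots,g\}}}\cA_x .
\]
\end{theorem}

\begin{remark}
We cite \cite{Ha} by its arXiv version. Its introduction has ``$=$'' in place of
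``$\neq$'' in (2c). This is a misprint, as the union would then contain the ordinary
locus. The statement proved in \cite[Thm.~3.14(3)]{Ha} is the one above.
\end{remark}

The proof in \cite{Ha}, the only one known to us, extends the method of \cite{GY}. It
reduces to a class of ``possibly maximal'' elements, computes their lengths by splitting
the Iwahori--Matsumoto formula into ten sums, and estimates the result with an identity of
Clarke, Steingr\'{\i}msson and Zeng on permutation statistics. Part (2b) then needs the
equality case of that estimate, and (2c) a study of reduced words.

None of these steps occurs below, and the only lengths we take as known are those of the
maximal elements of $\Adm$. We place $1,\ldots,2g$ on a circle and join each $a$ to
$w(a)$ by a chord. Going up in $\Adm$ by a reflection amounts to exchanging the targets
of two chords that meet, together with those of their mirror images. Such a move raises
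the $p$-rank by at most two, and a KR stratum of codimension $c$ is $c$ moves away from
the ordinary locus. Hence $g-d\leq 2c$. Equality holds exactly when $w$ is a noncrossing
matching in the sense of section \ref{sClosure}, and this accounts for the exceptions in
(2b). The condition in (2c) says that some chord crosses the axis of symmetry.

Several ingredients are borrowed. Chord diagrams and their uncrossing come from
Postnikov's circular Bruhat order \cite[\S\S 16--17]{Po}, which Knutson, Lam and Speyer
\cite[\S 3]{KLS} identified with the Bruhat order on bounded affine permutations. See He
and Lam \cite{HL} for the link with admissible sets and Karpman \cite{Ka} for type $C$.
Our Proposition \ref{dictionary} is a symplectic form of this dictionary, and we prove it
in full. From \cite{Ha} we keep the idea of shortening cycles (Lemma 3.4 there) and the
plan of raising the $p$-rank in steps of one and two (Proposition 3.15 and Lemma 3.16
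there). That a reflection raises the $p$-rank by at most two is also observed in the
proof of \cite[Lemma 3.17]{Ha}, where it is combined with the dimension formula. Here it
is used to prove that formula.

Section \ref{sBack} fixes notation and states the facts about KR strata that we use. In
section \ref{sDim} we introduce the moves and prove part (1) of Theorem \ref{main}. The
closures are determined in section \ref{sClosure}.

\section{Background}\label{sBack}

Throughout, $n=2g$ and $\bar a=n+1-a$ for $a\in\{1,\ldots,n\}$. We identify
$\{1,\ldots,n\}$ with $\ZZ/n\ZZ$.

\subsection{The extended affine Weyl group of $\GSp_{2g}$}

The Weyl group $W$ consists of the $w\in S_n$ that commute with $a\mapsto\bar a$. Its
reflections are the elements
\[
 s_{ab}=(a\ b)(\bar a\ \bar b)\quad (b\neq a,\bar a),\qquad s_{a\bar a}=(a\ \bar a).
\]
The cocharacter lattice $X_*$ consists of the $\lambda\in\ZZ^n$ for which
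$\kappa=\lambda(a)+\lambda(\bar a)$ does not depend on $a$. An element $x=t^\lambda w$ of
$\tW=X_*\rtimes W$ acts on $X_*\otimes\RR$ by $v\mapsto wv+\lambda$, and we call $w$ its
\emph{finite part}. The walls are the hyperplanes $v(a)-v(b)=k$ with $a\neq b$ and
$k\in\ZZ$. As in \cite{GY} and \cite{Ha}, the base alcove is given by
$v(1)<\cdots<v(n)<v(1)+1$. It determines the length function $\ell$, and the Bruhat order
is generated by the relations $x<xr$, where $r$ is an affine reflection with
$\ell(x)<\ell(xr)$. We use two standard facts \cite[\S\S 5.7, 5.11]{Hu}:
\begin{itemize}
\item $x<xr$ if and only if the base alcove and its image under $x^{-1}$ lie on the same
side of the wall of $r$;
\item if $x\leq y$, then $x$ and $y$ are joined by a chain of exactly $\ell(y)-\ell(x)$
generating relations.
\end{itemize}

We let $x=t^\lambda w$ act on $\ZZ$ by
\[
 x(a+kn)=w(a)+\bigl(k+\lambda(w(\bar a))\bigr)n\qquad(1\leq a\leq n,\ k\in\ZZ).
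\]
This identifies $\tW$ with the group of bijections $x$ of $\ZZ$ that satisfy, for some
integer $\kappa$,
\begin{equation}\label{affperm}
 x(i+n)=x(i)+n,\qquad x(i)+x(1-i)=1+\kappa n\qquad(i\in\ZZ).
\end{equation}
The finite part of $x$ is its reduction modulo $n$. For integers $i\not\equiv j \pmod n$,
let $r_{ij}\in\tW$ exchange $i+kn$ with $j+kn$ and $1-i+kn$ with $1-j+kn$ for all $k$,
and fix all other integers. Its finite part is $s_{ab}$, where $a,b$ are the residues of
$i,j$.

\begin{lemma}\label{bruhat}
The affine reflections are the $r_{ij}$. If $i<j$, then $x<xr_{ij}$ is equivalent to
$x(i)<x(j)$.
\end{lemma}

\begin{proof}
Extend each $v\in X_*\otimes\RR$ to a function on $\ZZ$ by $v(i+n)=v(i)+1$. Then
$x^{-1}v=v\circ x-\kappa$. The walls become the hyperplanes $v(i)=v(j)$, and $r_{ij}$ is
the reflection in this hyperplane. The base alcove consists of the strictly increasing
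$v$. For such $v$ we have $v(i)<v(j)$, so $x^{-1}v$ lies on the same side of the wall if
and only if $x(i)<x(j)$.
\end{proof}

\subsection{KR strata and their $p$-rank}\label{ssKR}

Fix $N\geq3$ prime to $p$. The $\FF$-scheme $\cA_I$ parametrizes chains
$A_0\to\cdots\to A_g$ of isogenies of degree $p$ between $g$-dimensional abelian
varieties, with a symplectic level-$N$-structure on $A_0$ and principal polarizations of
$A_0$ and $A_g$, the second of which pulls back to $p$ times the first. It has dimension
$g(g+1)/2$.

Let $\mu=(1,\ldots,1,0,\ldots,0)\in X_*$, with $g$ entries equal to $1$. The set of
\emph{admissible} elements is
\[
 \Adm=\{x\in\tW;\ x\leq t^\lambda\text{ for some }\lambda\in W\mu\}.
\]
These translations $t^\lambda$ have length $\langle2\rho,\mu\rangle=g(g+1)/2$, where
$2\rho$ is the sum of the positive roots. For $w\in W$, and for $x\in\Adm$ with finite
part $w$, we put
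\[
 e(w)=\tfrac12\,\#\{a;\ w(a)\neq a\},\qquad e(x)=e(w),\qquad
 c(x)=\tfrac{g(g+1)}2-\ell(x).
\]
The next theorem is our only geometric input. It is also the starting point of \cite{Ha}.

\begin{theorem}[{\cite[\S 4]{NG}, see also \cite[\S 2.5]{GY}}]\label{KR}
The space $\cA_I$ is the disjoint union of nonempty locally closed subsets $\cA_x$,
$x\in\Adm$, the KR strata, which have the following properties.

\smallskip\noindent
\emph{(1)} $\cA_x$ has dimension $\ell(x)$, hence codimension $c(x)$.

\smallskip\noindent
\emph{(2)} $\overline{\cA_y}=\bigcup_{x\leq y}\cA_x$.

\smallskip\noindent
\emph{(3)} The $p$-rank is equal to $g-e(x)$ at every point of $\cA_x$.
\end{theorem}

\section{Dimensions of the $p$-rank strata}\label{sDim}

\subsection{Combinatorics of chord diagrams}

Place the \emph{vertex} $a\in\{1,\ldots,n\}$ on the unit circle at the angle
$2\pi(a-\frac12)/n$. Then $1,\ldots,g$ lie above the horizontal axis, and $\bar a$ is the
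mirror image of $a$ in that axis. For $w\in W$, the \emph{chord at $a$} is the closed
segment with endpoints $a$ and $w(a)$. It is a point if $w(a)=a$. A $2$-cycle $(a\ b)$ of
the permutation $w\in S_n$ is called \emph{proper} if $b\neq\bar a$.

\begin{definition}
If the chords of $w$ at two distinct vertices $a,b$ have a point in common, we call
$w\to ws_{ab}$ a \emph{move}. Its \emph{gain} is $e(w)-e(ws_{ab})$.
\end{definition}

Whenever $w(a)\neq a$, the chords at $a$ and at $b=w(a)$ share an endpoint. We call the
resulting move the \emph{contraction at $a$}. For $g=2$, the picture shows the move
$(1\ 3)(2\ 4)\to(1\ 2\ 4\ 3)$ of gain $0$, followed by the contraction at $1$, which has
gain $1$ and leads to $(1\ 4)$.
\[
 \chords{1/3,2/4}\quad\longrightarrow\quad\chords{1/2,2/4,4/3,3/1}
 \quad\longrightarrow\quad\chords{1/4}
\]

\begin{lemma}\label{gain}
Let $w\to ws_{ab}$ be a move. Then $w$ fixes neither $a$ nor $b$, and the gain is $0$,
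$1$ or $2$. The gain is positive if and only if $w(a)=b$ or $w(b)=a$. It equals $2$ if
and only if $(a\ b)$ is a proper $2$-cycle of $w$.
\end{lemma}

\begin{proof}
A fixed vertex lies on no chord but its own, so $w$ fixes none of $a,b,\bar a,\bar b$.
Away from these vertices $ws_{ab}$ agrees with $w$. It fixes $a$ and $\bar a$ if and only
if $w(b)=a$, and it fixes $b$ and $\bar b$ if and only if $w(a)=b$. Finally, the pairs
$\{a,\bar a\}$ and $\{b,\bar b\}$ are distinct if and only if $b\neq\bar a$.
\end{proof}

\begin{proposition}\label{dictionary}
Every $w\in W$ is the finite part of some $x\in\Adm$. For any such $x$, there is a move
$w\to w'$ if and only if $w'$ is the finite part of an admissible element $xr>x$, with
$r$ an affine reflection.
\end{proposition}

\begin{proof}
Let $B$ be the finite set of all $x\in\tW$ with $\kappa=1$ and
\[
 k\leq x(k)\leq k+n\qquad(k\in\ZZ).
\]
We prove the proposition with $B$ in place of $\Adm$, and then check that $B=\Adm$. For
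$\kappa=1$, condition \eqref{affperm} says that the displacement $x(k)-k$ is $n$-periodic
and that the displacements at $k$ and $1-k$ add up to $n$.

To lift $w$ to $B$, take as displacement at a non-fixed vertex $a$ the representative of
$w(a)-a$ modulo $n$ that lies strictly between $0$ and $n$. At a fixed vertex $a$ take
$0$ if $a\leq g$, and $n$ otherwise.

Now let $x\in B$ be any lift of $w$, and let $i<j$ be incongruent modulo $n$. By the
symmetry of displacements, the bounds for $xr_{ij}$ need only be checked at $i$ and $j$.
They read $i\leq x(j)\leq i+n$ and $j\leq x(i)\leq j+n$. Two of these four inequalities
are automatic, so
\begin{equation}\label{stay}
 xr_{ij}\in B\iff j\leq x(i)\ \text{ and }\ x(j)\leq i+n.
\end{equation}
By Lemma \ref{bruhat}, we therefore have $x<xr_{ij}\in B$ if and only if
\begin{equation}\label{cross}
 i<j\leq x(i)<x(j)\leq i+n.
\end{equation}
If \eqref{cross} holds, then the chords at the residues of $i$ and $j$ either share an
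endpoint or have alternating endpoints on the circle, so they meet.

Conversely, suppose that the chords at $a\neq b$ meet. Neither vertex is fixed, so the
displacements at $a$ and $b$ lie strictly between $0$ and $n$. After interchanging $a$
and $b$ if necessary, either $b=w(a)$, or $a,b,w(a),w(b)$ are four distinct vertices in
counterclockwise order. Lift $a,b$ to integers $i<j<i+n$. In the second case
\eqref{cross} holds with strict inequalities. In the first case $j=x(i)<x(j)<j+n$. Then
\eqref{cross} holds for the pair $(i,j)$ if $x(j)\leq i+n$, and for the pair $(j,i+n)$
otherwise. In every case the pair gives a reflection $r$ with finite part $s_{ab}$ and
$x<xr\in B$.

It remains to compare $B$ with $\Adm$. The translations in $B$ are exactly the
$t^\lambda$ with $\lambda\in W\mu$. If $x\in B$ and $xr_{ij}<x$ with $i<j$, then
$j\leq x(j)<x(i)\leq i+n$, so $xr_{ij}\in B$ by \eqref{stay}. Hence $\Adm\subset B$.
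Every $w\neq1$ admits a contraction, so by what we have proved the maximal elements of
$B$ are translations. Hence $B\subset\Adm$.
\end{proof}

\begin{remark}
The equality $B=\Adm$ is a form of the theorem of Kottwitz and Rapoport
\cite[Thm.~4.5]{KR} on minuscule alcoves; compare \cite[Lemma 1.5]{Ha}.
\end{remark}

Let $E(w)$ be the set of numbers $e(w')$, where $w'$ runs over the elements that can be
reached from $w$ by a possibly empty sequence of moves. By Lemma \ref{gain}, its largest
element is $e(w)$.

\begin{corollary}\label{translate}
Let $x\in\Adm$ have finite part $w$.

\smallskip\noindent
\emph{(1)} There is a sequence of exactly $c(x)$ moves from $w$ to $1$. In particular,
\begin{equation}\label{bound}
 e(x)\leq2c(x).
\end{equation}
\emph{(2)} $E(w)=\{e(y);\ x\leq y\in\Adm\}$. The stratum $\cA_x$ is contained in
$\overline{\cA_I^{(d)}}$ if $g-d\in E(w)$, and is disjoint from it otherwise.
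\end{corollary}

\begin{proof}
(1) Choose $\lambda\in W\mu$ with $x\leq t^\lambda$ and a chain of
$\ell(t^\lambda)-\ell(x)=c(x)$ generating relations between them. Its members are
admissible, so by Proposition \ref{dictionary} their finite parts form a sequence of
moves. The gains add up to $e(x)$, and each is at most $2$.

(2) The equality follows by repeated use of Proposition \ref{dictionary}. By Theorem
\ref{KR}, the closure of $\cA_I^{(d)}$ is the union of the $\cA_x$ such that $x\leq y$
for some admissible $y$ with $e(y)=g-d$.
\end{proof}

\subsection{Proof of the dimension formula}\label{ssDim}

We call $w\in W$ \emph{noncrossing} if any two of its chords that meet are the same
segment. The only moves from such a $w$ are the $w\to ws_{ab}$ where $(a\ b)$ is a
$2$-cycle of $w$. Such a move deletes this cycle and its mirror image, so the result is
again noncrossing.

\begin{proof}[Proof of Theorem \ref{main}(1)]
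Put $m=g-d$. By Theorem \ref{KR}, the codimension of $\cA_I^{(d)}$ is the minimum of
$c(x)$ over the admissible $x$ with $e(x)=m$. By \eqref{bound} it is at least
$\lceil m/2\rceil$. Consider the following product of $\lceil m/2\rceil$ reflections with
disjoint supports:
\[
 w=\begin{cases}
  s_{1,2}\,s_{3,4}\cdots s_{m-1,m}&\text{if $m$ is even},\\
  s_{1,2}\,s_{3,4}\cdots s_{m-2,m-1}\cdot s_{g,g+1}&\text{if $m$ is odd}.
 \end{cases}
\]
We have $e(w)=m$. Each $2$-cycle of $w$ joins neighboring vertices, so $w$ is
noncrossing. In any sequence of moves from $w$ to $1$, each move thus deletes exactly one
factor. Let $x\in\Adm$ have finite part $w$. Then $c(x)=\lceil m/2\rceil$ by Corollary
\ref{translate}(1).
\end{proof}

\section{KR strata in the closure of a $p$-rank stratum}\label{sClosure}

In view of Corollary \ref{translate}(2), we have to determine the sets $E(w)$, and also
the sets $M^{(d)}$ for even $g-d$.

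\subsection{Raising the $p$-rank}

We call $w\in W$ a \emph{matching} if all its nontrivial cycles are proper $2$-cycles.
These come in mirror pairs. So for a matching, $e(w)$ is even and $w$ is a product of
$e(w)/2$ reflections. By subsection \ref{ssDim}, every move from a noncrossing matching
has gain $2$ and leads to a noncrossing matching.

\begin{lemma}\label{one}
If $w$ is not a noncrossing matching, then $e(w)-1\in E(w)$.
\end{lemma}

\begin{proof}
If $w$ is not a matching, some non-fixed vertex lies in no proper $2$-cycle. The
contraction at this vertex has gain $1$ by Lemma \ref{gain}.

If $w$ is a matching, it has two different chords that meet, say those at $a$ and $b$. As
$w$ is an involution, $w(a)\neq b$ and $w(b)\neq a$, so the move $w\to w'=ws_{ab}$ has
gain $0$. If $w'$ were a matching, both $w$ and $ws_{ab}$ would be products of $e(w)/2$
reflections, although their determinants are opposite. So the first case applies to $w'$.
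\end{proof}

\begin{lemma}\label{two}
If $e(w)\geq2$ and $e(w)\neq3$, then $e(w)-2\in E(w)$.
\end{lemma}

\begin{proof}
If $w$ has a proper $2$-cycle, contract at one of its vertices. Otherwise choose a
non-fixed vertex $a$. The contraction $w\to w'$ at $a$ has gain $1$. Every vertex other
than $a,\bar a$ is either fixed by $w'$ or has the same image under $w'$ as under $w$.
Hence each proper $2$-cycle of $w'$ contains $a$ or $\bar a$, and there are at most two
of them. Since $e(w')\notin\{0,2\}$, it follows that $w'$ is not a matching. Now apply
Lemma \ref{one} to $w'$.
\end{proof}

\begin{lemma}\label{axis}
We have $1\in E(w)$ if and only if $w$ does not preserve $U=\{1,\ldots,g\}$.
\end{lemma}

\begin{proof}
Suppose that $w$ preserves $U$. Then no chord meets the axis. If the chords at $a$ and
$b$ meet, then $a$ and $b$ lie on the same side of it, so $ws_{ab}$ preserves $U$ as
well. Thus every $w'$ reached from $w$ restricts to a permutation of $U$. This
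permutation moves exactly $e(w')$ points, so $e(w')\neq1$.

Suppose that $w$ does not preserve $U$. Then the chord at some vertex $a$ crosses the
axis, and there it meets its mirror image, the chord at $\bar a$. So
$w\to w\cdot(a\ \bar a)$ is a move. Making this move if necessary, we may assume that $w$
is an odd element of $S_n$. Now contract at vertices $b$ with $w(b)\notin\{b,\bar b\}$
for as long as there are any. Each of these contractions lowers $e$ and multiplies by an
even permutation. We end with an odd, hence nonempty, product of distinct transpositions
$(b\ \bar b)$. Contracting all but one of them gives an element with $e=1$.
\end{proof}

\subsection{KR strata of top dimension}

The next statement corresponds to \cite[Prop.~3.10(1)]{Ha}.

\begin{proposition}\label{top}
Let $g-d$ be even, and let $x\in\Adm$ have finite part $w$ with $e(w)=g-d$. Then
$x\in M^{(d)}$ if and only if $w$ is a noncrossing matching.
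\end{proposition}

\begin{proof}
By Theorem \ref{main}(1), we have $x\in M^{(d)}$ if and only if $e(x)=2c(x)$. If $w$ is a
noncrossing matching, all $c(x)$ moves in Corollary \ref{translate}(1) have gain $2$, so
this equality holds. Otherwise Lemma \ref{one} and Corollary \ref{translate}(2) give an
admissible $y>x$ with $e(y)=e(x)-1$. Applying \eqref{bound} to $y$, we get
$e(x)\leq2c(y)+1<2c(x)$.
\end{proof}

\subsection{The closure relations}

\begin{proof}[Proof of Theorem \ref{main}(2a)--(2c)]
Put $m=g-d$. By Corollary \ref{translate}(2), the closure of $\cA_I^{(d)}$ is the union
of the $\cA_x$ whose finite part $w$ satisfies $m\in E(w)$. For $m=1$, Lemma \ref{axis}
now gives (2c).

Let $m\neq1$. The condition $m\in E(w)$ forces $e(w)\geq m$, which means that $\cA_x$
lies in $\bigcup_{d'\leq d}\cA_I^{(d')}$. Assume therefore that $e(w)\geq m$. There are
three cases.
\begin{itemize}
\item If $e(w)-m$ is even, then $m\in E(w)$ by repeated use of Lemma \ref{two}. The lemma
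applies at each step because none of $m+2,m+4,\ldots$ equals $3$.
\item If $e(w)-m$ is odd and $w$ is not a noncrossing matching, then Lemma \ref{one}
leads to the first case, so again $m\in E(w)$.
\item If $e(w)-m$ is odd and $w$ is a noncrossing matching, then $E(w)$ consists of even
numbers and $m$ is odd, so $m\notin E(w)$.
\end{itemize}
For even $m$ the third case does not occur, which proves (2a). For odd $m$, Proposition
\ref{top} shows that it occurs exactly when $x\in M^{(d'')}$ for some $d''<d$ with
$g-d''$ even. This proves (2b).
\end{proof}

\end{document}
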